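\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath,mathtools,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\bv}{\mathbf v}
\DeclareMathOperator{\hgt}{ht}

\title{The last gaps of a random numerical semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the numerical semigroup generated by a $p$-random set of positive integers. We give an explicit function of the generators that equals the Frobenius number up to an error of order $p^{-1}$, and we show that this error is asymptotically Gumbel as $p\to0$. More generally, the largest pseudo-Frobenius numbers converge to a Poisson process. We also determine the profile of the transition from sparseness to denseness. This answers two questions of Kravitz, Morales, and Schildkraut for the Frobenius number and genus. The Gumbel law also holds for $k$ random integers from $\{1,\dots,M\}$ whenever $\log M\log\log M\le k=o(M)$.
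\end{abstract}

\maketitle

\section{Introduction}

For $\cA\subseteq\ZZ_{>0}$ with $\gcd(\cA)=1$, the nonnegative integer combinations of elements of $\cA$ form a \emph{numerical semigroup} $\cS=\langle\cA\rangle$. Only finitely many positive integers, the \emph{gaps}, lie outside $\cS$. We will study:
\begin{itemize}
\item the \emph{Frobenius number} $F$, which is the last gap;
\item the \emph{genus} $g$, which counts the gaps;
\item the \emph{pseudo-Frobenius numbers}, which are the gaps $f$ with $f+a\in\cS$ for all $a\in\cA$.
\end{itemize}
The largest pseudo-Frobenius number is $F$, and the gaps are the positive integers of the form $f-s$ with $f$ pseudo-Frobenius and $s\in\cS$.

Arnold~\cite{Arnold} asked how $F$ behaves for random generators. For a fixed number of generators, a limit law was found by Bourgain and Sinai~\cite{BS} (three generators) and by Marklof~\cite{Marklof} (in general); see also~\cite{Strom}. These results rely on continued fractions and homogeneous dynamics, and we know of no limit law in which the number of generators grows with their size.

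De Loera, O'Neill, and Wilburne~\cite{DLOW} proposed the \emph{Erd\H{o}s--R\'enyi model}, where each positive integer belongs to $\cA$ independently with probability $p$. Improving on \cite{DLOW,BM}, Kravitz, Morales, and Schildkraut~\cite{KMS} proved that $F$ and $g$ typically have order $p^{-1}(\log p^{-1})^2$, and Bitonti and Kravitz~\cite{BK} extended this to higher dimensions. The first two questions in \cite[Section 4]{KMS} ask for the fluctuations of these invariants and for the shape of the transition between the sparse and dense parts of $\cS$.

We answer these questions for $F$ and $g$, down to the scale of the smallest generator. Our proofs also cover the \emph{uniform model}, where $\cA$ is a uniformly random $k$-subset of $\{1,\dots,M\}$ with $\log M\log\log M\le k=o(M)$; there we put $p:=k/M$. In both models, set
\[L:=\log p^{-1},\qquad \kappa:=\frac{\pi^2}3,\qquad \beta:=\frac{\kappa p}{L},\]
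and define
\[Z(\tau):=\prod_{a\in\cA}\frac1{1-e^{-\tau a}},\qquad \lambda(s):=\frac1{2\pi}\int_{-\beta}^{\beta}Z(\beta+it)e^{(\beta+it)s}\,dt.\]
For an integer $s$, the same integral over $[-\pi,\pi]$ counts the factorizations of $s$ into generators, so $\lambda$ is a smoothed factorization count. Let $s_*$ be the least positive solution of $\lambda(s_*)=L$, which exists with high probability.

\begin{theorem}\label{thm:main}
In either model, put
\[\xi(s):=\kappa p(s-s_*)+\log\big(\kappa Z(\kappa p)\big).\]
As $p\to0$, the points $\xi(f)$, where $f$ runs over the pseudo-Frobenius numbers of $\cS$, converge in distribution on $(-\infty,\infty]$ to the Poisson process of intensity $e^{-x}\,dx$. In particular,
\[\PP[\xi(F)\le x]\longrightarrow\exp(-e^{-x})\qquad\text{for every real }x.\]
The convergence also holds, in probability, conditionally on the rounded generators $\lceil a/N\rceil$, $a\in\cA$, where $N:=\lfloor p^{-1}e^{-(\log L)^2}\rfloor$.
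\end{theorem}

The rounded generators determine $\xi$ up to $o(1)$. So the leading digits of the generators predict $F$ to within $O(p^{-1})$, and no function of these digits does better. The next theorem describes the transition.

\begin{theorem}\label{thm:profile}
Fix $K>0$. In either model, with high probability, all intervals $I\subseteq[0,s_*]$ satisfy
\[|I\setminus\cS|=\sum_{s\in I}e^{-\lambda(s)}+O(p^{-1}L^{-K}).\]
\end{theorem}

We will see that $\lambda(s_*-t/\beta)\sim Le^{-t}$ for $0\le t\le(\log L)^2$. Thus the density of gaps falls doubly exponentially across a window of width $\asymp p^{-1}L$, and the last gap lies well beyond this window. Below, $\gamma$ is Euler's constant.

\begin{corollary}\label{cor:main}
In either model, with high probability,
\[F-g=\frac3{\pi^2}\,p^{-1}L\,(\log L+\gamma+o(1))\quad\text{and}\quad F\sim g\sim\frac3{2\pi^2}\,p^{-1}L^2.\]
In the Erd\H{o}s--R\'enyi model, $(pF-\frac3{2\pi^2}L^2)/L^{3/2}$ converges to a centered Gaussian of variance $54\zeta(3)/\pi^6$, and the same is true of $g$.
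\end{corollary}

The Gaussian term comes entirely from the centering $s_*$, and it is larger than the Gumbel term by a factor of order $L^{3/2}$.

The heuristic behind Theorem~\ref{thm:main} is that the number of factorizations of $s$ is Poisson with mean $\lambda(s)$, so gaps die out when $e^{-\lambda(s)}\approx p$. Gaps arrive in clumps $f-\cS$, and $Z(\kappa p)$ is the mean size of a clump. Erd\H{o}s and Hall~\cite{EH} proved a Poisson law of this kind for random subset sums when the mean is bounded; see~\cite{MT} for a recent development. For random Cayley graphs of abelian groups, the diameter is studied to first order in~\cite{HO}, and Zhi~\cite{Zhi} obtained a Gumbel law for fixed diameter from Janson's inequality. Here we need relative error $o(1)$ for events whose probability is a power of $p$. A typical factorization uses $\asymp L$ distinct generators, so Janson's inequality is ineffective.

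In Section~\ref{sec:counting} we study $\lambda$ and the semigroup generated by the small generators. The heart of the paper is Section~\ref{sec:config}, where we reveal the large generators one at a time and compute the probability that given integers are all gaps. We deduce the main results in Section~\ref{sec:limit} and list some open problems in Section~\ref{sec:further}.

\subsection{Notation and preliminaries}
Put
\[\ell:=\log L,\qquad\sigma:=\sqrt L/\beta.\]
We always take $p$ to be sufficiently small, and intervals are intervals of integers when the context requires it. Implied constants and small constants $c>0$ may depend on the parameter $B$ fixed in Section~\ref{sec:cells}. A quantity is \emph{negligible} if it is $O(L^{-K})$ for every fixed $K$, uniformly in all other data. We write $\eps$ for such a quantity. For a vector $z$, we write $z^+$ and $z^-$ for its positive and negative parts, and $\wedge,\vee$ for coordinatewise minimum and maximum.

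In the uniform model $\beta M\ge3\ell$, and the events $\{n\in\cA\}$ are pairwise negatively correlated. In both models, a count $|\cA\cap I|$ with mean $m$ satisfies Chernoff's bound $\PP[|\cA\cap I|\le(1-\delta)m]\le e^{-\delta^2m/2}$; see~\cite{Hoeffding}. We also use Harris's inequality~\cite{Harris}: increasing events are positively correlated under a product measure on $\ZZ_{\ge0}^n$.

\section{Counting factorizations}\label{sec:counting}

In this section we reveal the approximate position of every generator and the exact positions of the small ones. This information essentially determines $\lambda$. We then show that the small generators produce a sparse, Fourier-uniform semigroup which overlaps a translate of itself only for an evident reason.

\subsection{Cells and regularity}\label{sec:cells}
Split $\ZZ_{>0}$ into consecutive \emph{cells} of $N$ integers. The \emph{pattern} of $\cA$ records how many generators lie in each cell. Let $M_0$ and $M_1$ be the least multiples of $N$ exceeding $\ell/(3\beta)$ and $2L/\beta$. A generator is \emph{small} if it is at most $M_0$, and \emph{large} if it lies in $(M_0,M_1]$.

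The generators beyond $M_1$ contribute $O(pL)$ to $\log Z(\tau)$ when $\operatorname{Re}\tau\ge\beta$. We will see that with high probability they already lie in the semigroup generated by the others. We therefore condition on them and delete them from $\cA$.

Fix a large constant $B$. A \emph{placement} is a set consisting of one element from each occupied cell. Call the pattern \emph{regular} if no cell contains two generators, every occupied cell lies in $[1,M]$ (in the uniform model), and the following hold whenever $\cA$ is a placement.
\begin{enumerate}[(R1)]
\item $\min\cA\le B/p$, and $|\cA\cap[1,t]|\le Bpt$ for all $t>0$.
\item Every interval of length $1/\beta$ in $[0,2\ell/\beta]$ contains at least $L/10$ generators.
\item Both $\log Z(\beta)$ and $\sum_{a\in\cA}\beta a/(e^{\beta a}-1)$ are within $B\sqrt L$ of $L/2$.
\end{enumerate}
Given a regular pattern, the generators are independent and uniform in their cells.

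\begin{lemma}\label{lem:regular}
The pattern is regular with probability at least $1-C/B-o(1)$, where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
The first two requirements fail with probability $O(M_1p^2N+pN)=o(1)$. Suppose that $\cA$ itself satisfies (R1)--(R3) with $B/2$ and $L/9$ in place of $B$ and $L/10$. Passing to another placement moves each of the $O(L^2)$ generators by a negligible proportion, so every placement then satisfies (R1)--(R3).

It remains to check these stronger conditions for $\cA$. For (R1), note that $\PP[\min\cA>B/(2p)]=O(1/B)$, that $\PP[\min\cA\le2/(Bp)]\le2/B$, and apply Chebyshev's inequality at the scales $t=2^i/(Bp)$. For (R2), apply Chernoff's bound to $O(\ell)$ intervals of length $1/(2\beta)$, in each of which the mean count is $L/(2\kappa)+o(1)$. For (R3), both sums have mean $\zeta(2)p/\beta+o(1)=L/2+o(1)$ and variance $O(L)$.
\end{proof}

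Assume from now on that the pattern is regular. By (R1), the $i$-th generator is at least $i/(Bp)$. Hence
\begin{equation}\label{eq:dec}
\sum_{a\in\cA}\psi(a)\le Bp\int_0^\infty\psi(t)\,dt\qquad\text{for all decreasing }\psi\ge0.
\end{equation}
In particular, $\log Z(\tau)\lesssim p/\tau$ for $\tau>0$.

Let $a_1<\dots<a_{J_0}$ be the small generators. They generate a semigroup $\cS_0$; define $Z_0(\tau)$ and $\lambda_0$ like $Z(\tau)$ and $\lambda$, using only these generators. Let $b_1<\dots<b_J$ be the large generators, so $J=O(L^2)$, and let $b_j^\circ$ be the least element of the cell of $b_j$. Set
\[q_j:=e^{-\beta b_j^\circ}\le L^{-1/3},\qquad Z_0:=Z_0(\beta),\qquad Z_1:=\prod_j\frac1{1-q_j},\qquad\omega:=\sum_j\frac{q_j}{1-q_j}.\]
By (R2) and \eqref{eq:dec},
\begin{equation}\label{eq:omega}
L^{2/3}\lesssim\omega\lesssim L^{2/3}\ell\qquad\text{and}\qquad\log Z_1\asymp\omega.
\end{equation}

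\subsection{The major arc}

\begin{lemma}\label{lem:major}
The following hold for every placement.
\begin{enumerate}[(a)]
\item For all real $s$, we have $|\lambda_0(s)|+|\lambda_0'(s)|/\beta\lesssim Z_0e^{\beta s}/\sigma$ and $|\lambda(s)|\lesssim Z(\beta)e^{\beta s}/\sigma$.
\item We have $Z(\beta)e^{\beta s_*}\asymp L\sigma$, so that $\beta s_*=L-\log Z(\beta)+O(\ell)$. For $|d|\le\ell^5/\beta$,
\[\lambda(s_*+d)=L\exp\big(\beta d(1+O(L^{-1/2}))\big).\]
\item Changing the placement, or restoring the deleted generators, has a negligible effect on $\log Z(\beta)$, on $\log Z(\kappa p)$, on $ps_*$, and on $\lambda(s)$ for $s\le s_*+1/\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\phi(t):=Z(\beta+it)/Z(\beta)$, so that
\begin{equation}\label{eq:phi}
|\phi(t)|^{-2}=\prod_{a\in\cA}\left(1+\frac{2e^{-\beta a}(1-\cos at)}{(1-e^{-\beta a})^2}\right).
\end{equation}
The generators in $[1/\beta,2/\beta]$ alone give $|\phi(t)|\le e^{-c\sigma^2t^2}$ for $|t|\le\beta$. These generators are small, so the same bound holds for $Z_0(\beta+it)/Z_0$. This proves (a). It also shows that
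\[\psi(s):=\frac{\sigma\lambda(s)}{Z(\beta)e^{\beta s}}=\frac\sigma{2\pi}\int_{-\beta}^\beta\phi(t)e^{ist}\,dt\]
satisfies $|\psi|\lesssim1$ and $|\psi'|\lesssim1/\sigma$.

By \eqref{eq:dec}, (R2), and (R3), we have $\log\phi(t)=-i\bar st-vt^2/2+O(L|t/\beta|^3)$, where $\beta\bar s=L/2+O(\sqrt L)$ and $v\asymp\sigma^2$. Rescaling $t$ by $\sigma$ and using the Gaussian bound on $|\phi|$, we obtain
\[\psi(s)=\frac{\sigma}{\sqrt{2\pi v}}\,e^{-(s-\bar s)^2/2v}+o(1)\]
uniformly in $s$. Define $s_1$ by $Z(\beta)e^{\beta s_1}=L\sigma$. Then $\lambda(s)=Le^{\beta(s-s_1)}\psi(s)$, and $s_1=\bar s+O(\sigma)$ by (R3). So on $|s-s_1|\le\sigma$ we have $\psi\asymp1$ and $(\log\lambda)'=\beta+O(1/\sigma)$, while $\lambda=o(1)$ to the left of this range. Hence $s_*=s_1+O(1/\beta)$, and (b) follows.

Finally, if $\tau=\kappa p$, or $\tau=\beta+it$ with $|t|\le\beta$, then $|\partial_a\log(1-e^{-\tau a})|\le2/a\lesssim p$. So the changes in (c) alter $\log Z(\tau)$ by $O(L^2pN+pL)$, which is negligible. They therefore alter $\psi$ negligibly, and (c) follows from (b).
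\end{proof}

\subsection{The small generators}
For $z\in\ZZ^{J_0}$, put $w(z):=\sum z_ia_i$ and $\|z\|:=\sum|z_i|a_i$. For $D\ge1$,
\begin{equation}\label{eq:count}
\#\{z:\|z\|\le D/p\}\le e^{\sqrt D}Z(p/\sqrt D)^2=e^{O(\sqrt D)}.
\end{equation}
Let $r_0(n)$ count the $x\in\ZZ_{\ge0}^{J_0}$ with $w(x)=n$. As is customary for random partitions~\cite{Fristedt}, we equip $\ZZ_{\ge0}^{J_0}$ with the product geometric measure $\mu_0(x):=e^{-\beta w(x)}/Z_0$.

Put $s_{\max}:=(L/2+L^{3/5})/\beta$, which exceeds $s_*+1/\beta$. By (R3) and \eqref{eq:omega}, every placement satisfies
\begin{equation}\label{eq:sparse}
Z_0e^{\beta s_{\max}}\le p^{-1}e^{-cL^{2/3}}.
\end{equation}

\begin{lemma}\label{lem:small}
Outside an event of probability $o(1)$, regularity implies the following.
\begin{enumerate}[(S1)]
\item $|Z_0(\beta+it)|\le p^cZ_0$ for $\beta\le|t|\le\pi$.
\item $\sum_{n\le s_{\max}}r_0(n)^2\le p^{-1}e^{-L^{3/5}}$.
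\item $\mu_0[r_0(w(x))\ge2]\le e^{-L^{1/10}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n:=\lfloor500/\beta\rfloor$ and $\beta\le|t|\le\pi$. Since $|\sum_{a\le n}\cos at|\le\pi/\beta\le n/10$, at least $n/4$ integers $a\le n$ have $\cos at\le1/2$. By Chernoff's bound, at least $L$ of them are generators with probability $1-O(p^4)$. Take a union bound over a net of spacing $p^2$. With high probability, for every $t$ in this range, at least $L$ generators $a\le n$ have $\cos at\le2/3$. Now (S1) follows from the analogue of \eqref{eq:phi} for $Z_0$.

Next, condition on the pattern. Let $\mathcal X$ be the set of $x\ge0$ with $w(x)\le s_{\max}$ for the leftmost placement. It contains all $x$ with $w(x)\le s_{\max}$, and $|\mathcal X|\le p^{-1}e^{-cL^{2/3}}$ by \eqref{eq:sparse}. For distinct $x,x'$, we have $\PP[w(x)=w(x')]\le1/N$. So the sum in (S2) has mean at most $|\mathcal X|+|\mathcal X|^2/N$, and Markov's inequality gives (S2).

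The measure $\mu_0$ is at most twice the corresponding measure for the leftmost placement. Hence $\mu_0[w(x)\le s_{\max},\ r_0(w(x))\ge2]$ has mean at most $2|\mathcal X|/N\le e^{-cL^{2/3}}$. For $0<\theta\le1/2$, Taylor's theorem with (R3) and \eqref{eq:dec} gives
\[\mu_0[w(x)>s_{\max}]\le e^{-\theta\beta s_{\max}}\frac{Z_0((1-\theta)\beta)}{Z_0}\le\exp\big(-\theta L^{3/5}+\theta B\sqrt L+O(\theta^2L)\big).\]
This is at most $e^{-cL^{1/5}}$ if $\theta$ is a small multiple of $L^{-2/5}$, and (S3) follows.
\end{proof}

From now on, we condition on a regular pattern and on small generators satisfying (S1)--(S3). Only $b=(b_1,\dots,b_J)$ remains random. We compute $Z$, $\lambda$, $s_*$, and $\xi$ with $b^\circ$ in place of $b$, as Lemma~\ref{lem:major}(c) permits. It suffices to prove our theorems under this conditioning, with uniform errors, and then let $B\to\infty$.

Define the \emph{height} of an integer $d$ by $\hgt(d):=\inf\{\beta\|z\|:w(z)=d\}$. Height is symmetric and subadditive.

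\begin{lemma}\label{lem:overlap}
If $\beta|d|\le2\ell^2$ and $\hgt(d)\ge\ell^3$, then $\mu_0[w(x)+d\in\cS_0]\le3e^{-\ell^3/3}$.
\end{lemma}

\begin{proof}
The event $\cU$ in question is the union of the orthants $\{x\ge z^-\}$ over all $z$ with $w(z)=d$. Each has measure $e^{-\beta w(z^-)}\le\eta:=e^{-\ell^3/3}$, because $2w(z^-)=\|z\|-d$. If $\mu_0(\cU)>2\eta$, then we can divide the vectors $z$ into two classes whose unions $\cU_1,\cU_2$ each have measure at least $\mu_0(\cU)/2-\eta$. On $\cU_1\cap\cU_2$, the integer $w(x)+d$ has two factorizations. Harris's inequality gives
\[(\mu_0(\cU)/2-\eta)^2\le\mu_0[r_0(w(x)+d)\ge2]\le(1+e^{\beta d})e^{-L^{1/10}}.\]
For the last step, use (S3) to discard the $x$ with $r_0(w(x))\ge2$. The remaining $x$ have distinct values of $w(x)+d$, so (S3) applies again with the extra factor $e^{\beta d}$.
\end{proof}

\section{The probability of a configuration of gaps}\label{sec:config}

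Put $s_+:=s_*+1/\beta$ and $\cW:=[s_*-\ell^2/\beta,\,s_+]$. Integers whose difference has small height share many potential factorizations, so we group them together. A \emph{cluster} is a pair $(s,V)$, where $s\in\ZZ$ and $V\subseteq\ZZ^{J_0}$ is a finite nonempty set with $\beta\|z\|\le\ell^4$ for all $z\in V$. Its \emph{points} are the integers $s+w(z)$ for $z\in V$, and its \emph{weight} is
\[\Lambda(s,V):=\sum_{\emptyset\ne V'\subseteq V}(-1)^{|V'|+1}\lambda\big(s+w(\wedge V')\big).\]

\begin{proposition}\label{prop:config}
Consider clusters with $\sum|V|\le\log\ell$ and total weight $\Lambda$, and let $U$ be the set of their points. Suppose that $U\subseteq\cW$, and that every difference between points of different clusters has height at least $\ell^3$. If $U\cap\cS_0=\emptyset$, then
\[\PP[U\cap\cS=\emptyset]=(1+\eps)e^{-\Lambda}\]
with $\eps$ negligible. Otherwise the probability is $0$.
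\end{proposition}

The last assertion is trivial, so fix such clusters with $U\cap\cS_0=\emptyset$. We reveal $b_1,\dots,b_J$ in order. At each step, $U$ avoids the newly created sums with conditional probability at least $L^{-O(1)}$, and we can compute this probability with a short sieve. The sieve needs some pseudorandomness from the earlier generators, which can fail with probability far larger than $e^{-\Lambda}$. We deal with this by blaming each failure on a single generator and discarding it. The resulting loss is much smaller than the cost of the failure.

\subsection{The forbidden set}
Let $\rho(n)$ count the pairs consisting of a cluster $(s,V)$ and a vector $v\in\ZZ^{J_0}$ such that $s+w(v)=n$ and $v\le z$ for some $z\in V$. Then $\rho(n)>0$ exactly when $n\in U-\cS_0$. So $\rho(0)=0$, and
\[U\cap\cS=\emptyset\iff\rho(y\cdot b)=0\ \text{ for all }y\in\ZZ_{\ge0}^J.\]
By inclusion--exclusion, $\rho(n)$ is a signed sum of at most $\ell$ terms $r_0(u-n)$, where $u=s+w(\wedge V')\le s_+$. Let $\bar\rho(n)$ be the same sum with $\lambda_0$ in place of $r_0$. Expanding the factors of $Z$ that come from the large generators gives $\lambda(u)=\sum_y\lambda_0(u-y\cdot b^\circ)$, so
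\begin{equation}\label{eq:total}
\sum_y\bar\rho(y\cdot b^\circ)=\Lambda.
\end{equation}

\begin{lemma}\label{lem:rho}
There is a constant $C_0$ such that the following hold.
\begin{enumerate}[(a)]
\item $|\bar\rho(n)|+|\bar\rho'(n)|/\beta\le C_0L\ell\,e^{-\beta n}/Z_1$ for all real $n$.
\item $\sum_n\rho(n)e^{\beta n}\le C_0L\ell\,\sigma/Z_1$ and $\sum_n(\rho(n)-1)_+e^{\beta n}\le e^{-\ell^3/4}\sigma/Z_1$.
\item After restriction to $I:=[0,L^2/\beta]$, we have $\|\rho\|_2^2,\|\bar\rho\|_2^2\le p^{-1}$ and $\|\widehat{\rho-\bar\rho}\|_\infty\le p^{-1+c}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $Z_0e^{\beta s_+}\asymp L\sigma/Z_1$, part (a) follows from Lemma~\ref{lem:major}(a). The first bound in (b) follows from $\sum_nr_0(u-n)e^{\beta n}=Z_0e^{\beta u}$.

For the second bound, we sum $e^{\beta n}$ over the pairs counted by $\rho(n)$ that share their value of $n$ with another pair. Suppose first that the other pair uses the same cluster $(s,V)$. Then $x:=(\vee V)-v$ is nonnegative and $r_0(w(x))\ge2$. Since $s+w(\vee V)\le s_++\ell^5/\beta$, condition (S3) bounds the contribution of this cluster by $e^{\ell^5-L^{1/10}}Z_0e^{\beta s_+}$. Suppose instead that the clusters differ. Write $v=z-x$ with $z\in V$ and $x\ge0$, and put $u:=s+w(z)$. Then $w(x)+u'-u\in\cS_0$ for a point $u'$ of another cluster. By Lemma~\ref{lem:overlap}, each choice of $z$ and $u'$ contributes at most $3e^{-\ell^3/3}Z_0e^{\beta s_+}$. This proves (b).

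The $\ell^2$-norm bounds in (c) follow from (S2), part (a), and \eqref{eq:omega}. For every integer $n$,
\[r_0(n)-\lambda_0(n)=\frac1{2\pi}\int_{\beta<|t|\le\pi}Z_0(\beta+it)e^{(\beta+it)n}\,dt.\]
Multiply by $e^{i\theta n}$ and sum the geometric series over $n\in u-I$. By (S1), the result has modulus
\[\lesssim p^cZ_0e^{\beta s_+}\int_{-\pi}^\pi\frac{dt}{|e^{\beta+it}-1|}\lesssim Lp^cZ_0e^{\beta s_+}.\]
Now use \eqref{eq:sparse}.
\end{proof}

Let $\mu_1(y):=e^{-\beta y\cdot b^\circ}/Z_1$ be the product geometric measure on $\ZZ_{\ge0}^J$, and put $m_y:=C_0L\ell\,\mu_1(y)$. Then $|\bar\rho(y\cdot b)|\le m_y$ for every outcome $b$, including $b=b^\circ$. Let $\cY_j$ be the set of $y$ whose last nonzero coordinate is the $j$-th. We have
\begin{equation}\label{eq:hazard}
\sum_{y\in\cY_j}m_y=C_0L\ell\,q_j\prod_{i>j}(1-q_i)\lesssim\ell.
\end{equation}
Indeed, this is clear if $q_j\le1/L$. Otherwise (R2) gives $\sum_{i>j}q_i\ge Lq_j/30$, and $q_je^{-Lq_j/30}\lesssim1/L$.

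Call $y$ \emph{typical} if $\frac34\omega\le\sum_iy_i\le\frac54\omega$. Under $\mu_1$, this sum has mean $\omega$ and independent geometric terms with $q_i\le L^{-1/3}$. The exponential moment method and \eqref{eq:omega} give
\begin{equation}\label{eq:atypical}
\sum_{y\text{ atypical}}m_y\le e^{-c\omega}\qquad\text{and}\qquad\max_ym_y\le e^{-c\omega}.
\end{equation}
There are at most $(J+1)^{2\omega}=\exp(O(L^{2/3}\ell^2))$ typical vectors, and each has $y\cdot b\in[0,L^2/\beta]$.

\subsection{Tests and spoiled generators}
The next lemma is a variant of the generalized von Neumann inequality (compare~\cite{Gowers}).

\begin{lemma}\label{lem:lines}
Let $f_1,\dots,f_t\colon\ZZ\to\mathbb R$ be supported on an interval of at most $QN$ integers. Suppose that $\|f_i\|_2^2\le QN$ for all $i$ and that $\|\hat f_1\|_\infty\le\delta N$. Let $\bv\in\ZZ_{>0}^t$. For a \emph{line} $\Gamma=n+\ZZ\bv$ in $\ZZ^t$, put
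\[\Delta(\Gamma):=\sup_I\bigg|\frac1N\sum_{h\in I}\prod_{i=1}^tf_i(n_i+h\bv_i)\bigg|,\]
where $I$ runs over intervals of $N$ integers. Then $\sum_\Gamma\Delta(\Gamma)^2\lesssim\delta Q^t(\log N)^2N^{t-1}$.
\end{lemma}

\begin{proof}
Let $G_\Gamma(h):=\prod_if_i(n_i+h\bv_i)$. The function $\chi:=|\widehat{1_I}|/N$ does not depend on the position of $I$, and $\int\chi\lesssim(\log N)/N$. Parseval and Cauchy--Schwarz give $\Delta(\Gamma)^2\le(\int\chi)\int\chi|\hat G_\Gamma|^2$.

Put $A_i(d):=\sum_nf_i(n)f_i(n+d)$, so that $|A_i|\le QN$ and
\[\sum_d|A_1(d)|\le(2QN)^{1/2}\|\hat f_1\|_\infty\|f_1\|_2\le2\delta QN^2.\]
For every $\theta$, we therefore have
\[\sum_\Gamma|\hat G_\Gamma(\theta)|^2=\sum_he^{ih\theta}\prod_iA_i(h\bv_i)\le2\delta Q^tN^{t+1}.\qedhere\]
\end{proof}

Put $R:=\lfloor\ell^2\rfloor$. A \emph{test at stage $j$} consists of linearly independent typical vectors $y^{(1)},\dots,y^{(t)}\in\cY_j$ with $1\le t\le R+1$, together with functions
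\[f_1=\rho-\bar\rho,\qquad f_2,\dots,f_t\in\{\rho,\ \bar\rho,\ (\rho-1)_+\}.\]
There are at most $\exp(L^{3/4})$ tests in all. Write $\EE_j$ and $\PP_j$ for expectation and probability over $b_j$, given $b_1,\dots,b_{j-1}$. The test \emph{passes} if
\[\Big|\EE_j\prod_if_i(y^{(i)}\cdot b)\Big|\le p^{c_1},\]
where $c_1>0$ is a small constant.

\begin{lemma}\label{lem:spoil}
There is a rule for declaring indices \emph{spoiled} with the following properties.
\begin{enumerate}[(a)]
\item Whether $i$ is spoiled depends only on $b_1,\dots,b_i$, and $\PP_i[i\text{ is spoiled}]\le\exp(-L^{9/10})$.
\item A test at stage $j$ passes if its vectors vanish at all spoiled indices $i<j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a test at stage $j$. For $i\le j$, let $\bv^{(i)}:=(y^{(1)}_i,\dots,y^{(t)}_i)$. These vectors span $\mathbb Q^t$, and $\bv^{(j)}$ has positive entries. Restrict the functions to $[0,L^2/\beta]$, and apply Lemma~\ref{lem:lines} with $\bv=\bv^{(j)}$ and $Q=e^{2\ell^2}$. By Lemma~\ref{lem:rho}(c), we get $\sum_\Gamma\Delta(\Gamma)^2\le p^{4c_1}N^{t-1}$ if $c_1$ is small. Call a line \emph{bad} if $\Delta(\Gamma)>p^{c_1}$. There are at most $p^{2c_1}N^{t-1}$ bad lines.

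For $0\le i<j$, let $W_i$ be the span of $\bv^{(i+1)},\dots,\bv^{(j)}$, and put
\[X_i:=N^{1-\dim W_i}\cdot\#\big\{\text{bad lines contained in }b_1\bv^{(1)}+\dots+b_i\bv^{(i)}+W_i\big\}.\]
Then $X_0\le p^{2c_1}$, and $X_{j-1}\ge1$ if the test fails. If $W_i=W_{i-1}$, then $X_i=X_{i-1}$. There are $t-1\le R$ other indices $i$. At each of them, the $N$ values of $b_i$ give disjoint affine subspaces of the previous one, so $\EE_iX_i\le X_{i-1}$.

Declare $i$ spoiled if $X_i>p^{-c_1/R}X_{i-1}$ for some test. Markov's inequality and a union bound over the tests give (a). If a test fails, then this inequality holds for that test at some index $i<j$ with $W_i\ne W_{i-1}$. In particular $\bv^{(i)}\ne0$, which proves (b).
\end{proof}

\subsection{Revealing one generator}
For $E\subseteq\{1,\dots,J\}$, let $\cY_j^E$ be the set of vectors in $\cY_j$ that vanish on $E$, and put
\[h_j^E:=\sum_{y\in\cY_j^E}\bar\rho(y\cdot b^\circ).\]

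\begin{lemma}\label{lem:step}
If $j\notin E$ and every spoiled index $i<j$ belongs to $E$, then
\[\PP_j\big[\rho(y\cdot b)=0\text{ for all }y\in\cY_j^E\big]=(1+\eps)\exp(-h_j^E).\]
\end{lemma}

\begin{proof}
By \eqref{eq:hazard} we have $|h_j^E|\lesssim\ell$, so a negligible additive error suffices. Write $\rho_y:=\rho(y\cdot b)$ and $\bar\rho_y:=\bar\rho(y\cdot b)$. For a set $\cT$ of vectors, write $\rho_\cT$, $\bar\rho_\cT$, and $m_\cT$ for the corresponding products.

For $y\in\cY_j$, the $N$ values of $b_j$ give distinct values of $y\cdot b$, all at least $y\cdot b^\circ$. So Lemma~\ref{lem:rho}(b) gives
\begin{equation}\label{eq:first}
\EE_j\rho_y\le e^{2\ell^2}\mu_1(y)\qquad\text{and}\qquad\EE_j(\rho_y-1)_+\le e^{-\ell^3/5}\mu_1(y).
\end{equation}
By the first bound and \eqref{eq:atypical}, atypical vectors have a negligible effect on both sides of the lemma. We may thus replace $\cY_j^E$ by the set $\cY$ of its typical members.

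Let $\cK$ be the family of sets $\cT\subseteq\cY$ such that $|\cT|\le R$ and each member of $\cT$ has a coordinate equal to $1$ at which all other members vanish. This family is closed under taking subsets. We need two facts about it.

First, if $\cT\in\cK$ and $y_0\in\cY\setminus\cT$, then $\cT\cup\{y_0\}$ is linearly independent. The private coordinates show that $\cT$ is independent. They also show that any expression of $y_0$ in terms of $\cT$ has nonnegative integer coefficients. Comparing coordinate sums, we see that these coefficients add up to $1$, which contradicts $y_0\notin\cT$.

Second,
\begin{equation}\label{eq:outside}
\sum_{\cT\subseteq\cY,\ \cT\notin\cK}|\cT|\,m_\cT\quad\text{is negligible.}
\end{equation}
By \eqref{eq:hazard}, sets with $|\cT|>R$ contribute at most $\sum_{t>R}t\,O(\ell)^t/t!$. In any other $\cT\notin\cK$, some member $y$ has no coordinate equal to $1$ outside the supports of the other members. These supports cover at most $2R\omega$ indices. So, given the other members, the possible $y$ have $\mu_1$-measure at most $\exp(-\omega/2+2R\omega L^{-1/3})$. Summing over the other members costs a factor $e^{O(\ell)}$, and \eqref{eq:outside} follows.

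Now let $\Sigma:=\sum_{\cT\in\cK}(-1)^{|\cT|}\rho_\cT$. If all $\rho_y$ vanish, then $\Sigma=1$. Otherwise choose $y_0$ with $\rho_{y_0}\ge1$ and pair $\cT$ with $\cT\cup\{y_0\}$, as in Whitney's broken-circuit argument~\cite{Whitney}. This gives
\[\Sigma=\sum_{\cT\in\cK,\ y_0\notin\cT}(-1)^{|\cT|}\rho_\cT\big(1-\rho_{y_0}1_{\cT\cup\{y_0\}\in\cK}\big).\]
In both cases,
\begin{equation}\label{eq:sieve}
\big|1_{\rho_y=0\ \forall y\in\cY}-\Sigma\big|\le\sum_{y_0\in\cY}\ \sum_{\cT\in\cK,\ y_0\notin\cT}\rho_\cT\Big((\rho_{y_0}-1)_++\rho_{y_0}1_{\cT\cup\{y_0\}\notin\cK}\Big).
\end{equation}

Apply $\EE_j$. Every product in $\Sigma$ and on the right of \eqref{eq:sieve} involves at most $R+1$ linearly independent vectors, all vanishing on $E$. By Lemma~\ref{lem:spoil}(b), we may replace the factors $\rho_y$ by $\bar\rho_y$ one at a time, leaving the factors $(\rho_{y_0}-1)_+$ alone. Each replacement costs at most $p^{c_1}$, so the total cost is negligible. After the replacements, the right side of \eqref{eq:sieve} has negligible expectation by \eqref{eq:hazard}, \eqref{eq:first}, and \eqref{eq:outside}. Moreover, by \eqref{eq:outside} and \eqref{eq:atypical}, the sum $\Sigma$ has become
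\[\sum_{\cT\in\cK}(-1)^{|\cT|}\bar\rho_\cT=\prod_{y\in\cY}(1-\bar\rho_y)+\eps=\exp\Big(-\sum_{y\in\cY}\bar\rho_y\Big)+\eps.\]
Finally, Lemma~\ref{lem:rho}(a) gives $|\bar\rho_y-\bar\rho(y\cdot b^\circ)|\le2\beta N\omega\,m_y\le e^{-\ell^2}m_y$ for typical $y$. So the last sum equals $h_j^E$ up to a negligible error.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:config}]
For $E\subseteq\{1,\dots,J\}$, let $P_E$ be the probability that $U\cap\cS=\emptyset$ and that $E$ is exactly the set of spoiled indices. This event implies the following events $\mathcal E_1,\dots,\mathcal E_J$. For $j\in E$, the event $\mathcal E_j$ says that $j$ is spoiled. For $j\notin E$, it says that $j$ is not spoiled and that $\rho(y\cdot b)=0$ for all $y\in\cY_j^E$. Each $\mathcal E_j$ depends only on $b_1,\dots,b_j$. By Lemmas~\ref{lem:spoil} and~\ref{lem:step}, on $\mathcal E_1\cap\dots\cap\mathcal E_{j-1}$ we have
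\[\PP_j[\mathcal E_j]\le\exp(-L^{9/10})\quad(j\in E),\qquad\PP_j[\mathcal E_j]=(1+\eps)\exp(-h_j^E)\quad(j\notin E).\]

If $E=\emptyset$, then the implication is an equivalence. Since $J=O(L^2)$ and $\bar\rho(0)$ is negligible, \eqref{eq:total} gives $P_\emptyset=(1+\eps)e^{-\Lambda}$.

In general, discarding an index $i$ removes vectors with $\sum m_y\le C_0L\ell q_i\le L^{3/4}$. Hence $\sum_{j\notin E}h_j^E\ge\Lambda-|E|L^{3/4}+\eps$, and
\[\sum_{E\ne\emptyset}P_E\le2e^{-\Lambda}\Big(\big(1+\exp(L^{3/4}-L^{9/10})\big)^J-1\Big).\]
This is a negligible multiple of $e^{-\Lambda}$.
\end{proof}

\section{Limit laws}\label{sec:limit}

The main results now follow from moment computations. Two kinds of exceptions will recur, and both are rare. By (S2) and \eqref{eq:count},
\begin{equation}\label{eq:rare}
|\cS_0\cap\cW|\le p^{-1}e^{-L^{3/5}}\qquad\text{and}\qquad\#\{d:\hgt(d)\le\ell^4\}\le p^{-1/2}.
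\end{equation}

\subsection{The last gaps}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $T:=\sqrt{\log\ell}$. By Lemma~\ref{lem:major}(b),
\begin{equation}\label{eq:linear}
\lambda(s)=L+\kappa p(s-s_*)+O(L^{-2/5})\qquad\text{for }|s-s_*|\le3T/p.
\end{equation}
For $0\le X\le T/3$, Proposition~\ref{prop:config} shows that the expected number of gaps in $[s_*+X/p,\,s_*+X/p+a_1]$ is $O(e^{-\kappa X})$. If this interval has no gaps, then there are none beyond it. Hence
\begin{equation}\label{eq:tail}
\PP[F\ge s_*+X/p]\lesssim e^{-\kappa X}.
\end{equation}
In particular $F<M_1$ with high probability, which justifies our deletion of the generators beyond $M_1$.

Let $P:=\{i:a_i\le T/p\}$, so that $|P|\le BT$. Call a gap $s$ a \emph{peak} if $s+a_i\in\cS$ for all $i\in P$. By \eqref{eq:tail} with $X=T/3$, with high probability the peaks above $s_*-T/(3p)$ are exactly the pseudo-Frobenius numbers there. Note also that $\log Z(\kappa p)=O(1)$.

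Fix $\nu\ge1$ and bounded intervals $I_1,\dots,I_\nu\subseteq\mathbb R$, and consider tuples $(s_1,\dots,s_\nu)$ of distinct integers with $\xi(s_l)\in I_l$. We will show that
\begin{equation}\label{eq:moments}
\sum_{(s_1,\dots,s_\nu)}\PP[s_1,\dots,s_\nu\text{ are peaks}]\longrightarrow\prod_{l=1}^\nu\int_{I_l}e^{-x}\,dx.
\end{equation}
Convergence of these factorial moments implies convergence to the Poisson process on $\mathbb R$, and \eqref{eq:tail} extends it to $(-\infty,\infty]$. Say that two entries of a tuple are \emph{linked} if their difference has height at most $2\ell^3$.

\smallskip
\emph{Tuples without links.} By Proposition~\ref{prop:config}, the entries of such a tuple are all gaps with probability $O(p^\nu)$. By \eqref{eq:rare}, we may therefore ignore the $o(p^{-\nu})$ tuples for which some $s_l$ or some $s_l+a_i$ with $i\in P$ lies in $\cS_0$.

For the other tuples, apply the proposition to the clusters $(s_l,\{0\}\cup\{e_i:i\in P_l\})$, where $P_l\subseteq P$ and the $e_i$ are unit vectors. By \eqref{eq:linear}, the $l$-th weight is
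\[\lambda(s_l)+\sum_{i\in P_l}\big(\lambda(s_l+a_i)-\lambda(s_l)\big)=L+\kappa p(s_l-s_*)+\sum_{i\in P_l}\kappa pa_i+O(L^{-1/3}).\]
Inclusion--exclusion over the $e^{O(T)}$ choices of $P_1,\dots,P_\nu$ shows that all entries are peaks with probability
\[\prod_l\Big(pe^{-\kappa p(s_l-s_*)}\prod_{i\in P}(1-e^{-\kappa pa_i})\Big)+o(p^\nu)=(1+o(1))\prod_l\kappa p\,e^{-\xi(s_l)}.\]
Here we used $\prod_{i\in P}(1-e^{-\kappa pa_i})\sim1/Z(\kappa p)$, which follows from \eqref{eq:dec}. By \eqref{eq:rare}, all but $o(p^{-\nu})$ tuples have no links. Summing over them gives the right side of \eqref{eq:moments}.

\smallskip
\emph{Tuples with links.} Split the tuple into the connected components of the graph of links. In a nontrivial component with least element $s$, write every other element as $s+w(z)$ with $\beta\|z\|\le2\nu\ell^3$. Among these vectors, let $z$ have the largest norm, and put $D:=p\|z\|\lesssim L\ell^3$. For an upper bound, keep only $s$ and $s':=s+w(z)$ from this component. They form a cluster of weight
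\[\Lambda(s,\{0,z\})=\lambda(s)+\lambda(s')-\lambda(s-w(z^-)).\]
Since $w(z)=O(1/p)$, we have $pw(z^-)=D/2+O(1)$. By Lemma~\ref{lem:major}(b), the weight is therefore at least $L+c\min(D,L)-O(1)$.

Proposition~\ref{prop:config} now bounds the probability for the tuple by a product over its components. A singleton contributes $O(p)$, and a nontrivial component contributes $O(pe^{-c\min(D,L)})$. By \eqref{eq:count}, there are at most $p^{-1}e^{O(\sqrt n)}$ possible components with $n-1<D\le n$. The sum of $e^{O(\sqrt n)-c\min(n,L)}$ over $1\le n\lesssim L\ell^3$ is bounded, and its terms with $n>T$ contribute $o(1)$. So the sum over the choices of any one component is $O(1)$, and tuples having a component with $D>T$ contribute $o(1)$ in total.

It remains to treat tuples having a nontrivial component with $D\le T$. Put
\[f:=s+w(z^+)=s'+w(z^-).\]
The vector $z^+$ is nonzero and supported on $P$, so $f\in\cS$ if $s$ is a peak. On the other hand, if $f$ is a gap, then so are $s$ and $s'$. Let $U'$ be the set of points kept from the other components. The probability that all entries are peaks is at most
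\begin{equation}\label{eq:difference}
\PP\big[(\{s,s'\}\cup U')\cap\cS=\emptyset\big]-\PP\big[(\{f\}\cup U')\cap\cS=\emptyset\big].
\end{equation}
There are $p^{-1}e^{O(\sqrt T)}$ choices for this component. By \eqref{eq:rare}, only $o(p^{-1})$ of them have $f\in\cS_0$, and these contribute $o(1)$ by the previous paragraph. For the others, apply Proposition~\ref{prop:config} to both terms of \eqref{eq:difference}. By \eqref{eq:linear}, we have $\Lambda(s,\{0,z\})=\lambda(f)+O(L^{-1/3})$. So this component contributes a factor $O(pL^{-1/3})$, and the other components contribute the same factors as before. Since $e^{O(\sqrt T)}L^{-1/3}=o(1)$, this proves \eqref{eq:moments}.

All of this holds conditionally on the pattern and the small generators, so it also gives the conditional assertion of the theorem.
\end{proof}

\subsection{The transition}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
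Let $I\subseteq\cW$ be an interval. Apply Proposition~\ref{prop:config} to one or two singleton clusters, and use \eqref{eq:rare} for the exceptional points and pairs. We find that $|I\setminus\cS|$ has mean $\sum_{s\in I}e^{-\lambda(s)}+\eps p^{-1}$ and variance $\eps p^{-2}$. Apply Chebyshev's inequality to the polynomially many (in $L$) intervals with endpoints on a grid of spacing about $p^{-1}L^{-K}$. This proves the theorem inside $\cW$.

To the left of $\cW$, the number of elements of $\cS$ is at most
\[Z(\beta)e^{\beta s_*-\ell^2}\lesssim L\sigma e^{-\ell^2}=\eps p^{-1}.\]
By Lemma~\ref{lem:major}(a), the sum of $|1-e^{-\lambda(s)}|$ over this range is also $\eps p^{-1}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By Theorem~\ref{thm:main}, the quantity $p(F-s_*)$ is bounded in probability. Since $F+1-g=|\cS\cap[0,F]|$, Theorem~\ref{thm:profile} and Lemma~\ref{lem:major}(b) give, with high probability,
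\[\beta(F-g)=\int_0^\infty\big(1-e^{-Le^{-t}}\big)\,dt+o(1)=\log L+\gamma+o(1).\]
Lemma~\ref{lem:major}(b) then shows that $\beta F$ and $\beta g$ differ from $L-\log Z(\beta)$ by $O(\ell)$ in probability. With (R3), this gives $F\sim g\sim L/(2\beta)=\frac3{2\pi^2}p^{-1}L^2$.

In the Erd\H{o}s--R\'enyi model, $\log Z(\beta)$ is a sum of independent terms. It has mean $L/2+o(1)$ and variance
\[(1+o(1))\frac p\beta\int_0^\infty\log^2(1-e^{-u})\,du=(1+o(1))\frac{2\zeta(3)L}\kappa,\]
and the third absolute moments of the terms add up to $O(L)$. Lyapunov's central limit theorem applies. After rescaling, the limiting variance is $2\zeta(3)/\kappa^3=54\zeta(3)/\pi^6$.
\end{proof}

\section{Further questions}\label{sec:further}
Several natural problems remain open.
\begin{enumerate}
\item What is the limit law in the uniform model when $k\to\infty$ and $k<\log M\log\log M$? For $k\asymp\log M$, a single generator accounts for a positive proportion of all factorizations. Then \eqref{eq:hazard} fails badly, and our sieve would need $\asymp L$ layers.

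\item Is Marklof's limit distribution, suitably centered and scaled, asymptotically Gumbel as the number of generators tends to infinity?

\item Theorem~\ref{thm:main} describes only the largest pseudo-Frobenius numbers. Can the same method describe all of them? This would require a version of Proposition~\ref{prop:config} for much larger clusters.

\item Is there a Poisson limit for the outermost gaps of the random semigroups in $\ZZ_{\ge0}^d$ studied in~\cite{BK}?
\end{enumerate}

\end{document}
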